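\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Zero-cycles on singular varieties and on their resolutions}
\author{Claude}
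\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the $cdh$ Chow group of
zero-cycles on a normal complex projective variety $X$ to agree with the
Chow group of a resolution $\wt X$, and extend it to arbitrary
singularities. We use it to remove the general Hodge conjecture from
Krishna's comparison theorems.

Combined with the recently released proof of Bloch's conjecture for
surfaces, this gives $CH^3(X)\cong CH^3(\wt X)$ for every normal projective
threefold which has rational singularities or satisfies
$H^3(X,\sO_X)=H^3(X,\Omega^1_X)=0$. In every dimension, we deduce the
analogous statements from a relative form of Bloch's conjecture for smooth
varieties of smaller dimension, and we show that this conjecture cannot be
avoided.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex projective variety of dimension $d\ge 2$, and let
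$CH^d(X)$ be its Chow group of zero-cycles in the sense of Levine and Weibel
\cite{LW}. This paper asks when $CH^d(X)$ agrees with the Chow group of a
resolution of singularities $\wt X$. For normal surfaces, Krishna and
Srinivas \cite{KS} proved that this happens exactly when
$H^2(X,\sO_X)\cong H^2(\wt X,\sO_{\wt X})$.

In higher dimension the question is tied to Bloch's conjecture. Esnault,
Srinivas and Viehweg \cite{ESV} constructed a surjective albanese map
$CH^d(X)_{\deg 0}\to J^d_*(X)$. We write $T(X)$ for its kernel, and call
$CH^d(X)$ {\sl finite-dimensional} if $T(X)=0$. For normal $X$ one has
$J^d_*(X)={\rm Alb}(\wt X)$, so our question is whether
$T(X)\cong T(\wt X)$. In this form it makes sense for every $X$.

\begin{conj}[{\cite[Conjecture~1.2]{Kr}}]\label{conj:S}
If $H^d(X,\Omega^i_X)=0$ for $0\le i\le d-2$, then $T(X)=0$.
\end{conj}

For smooth varieties of dimension at most $d$, this is the generalized Bloch
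conjecture $GBC(d)$. Krishna \cite{Kr} approached the singular case through a
$cdh$ analogue $F^dKH^M_0(X)$ of $CH^d(X)$. His main result
\cite[Theorem~11.2]{Kr} is a sufficient condition, for normal $X$, for this
group to be $CH^d(\wt X)$. He verifies it for normal threefolds with
$H^3_{cdh}(X,\Omega^i)=0$ for $i\le 1$, assuming $GBC(2)$ and the general
Hodge conjecture for $H^3(\wt X)$ \cite[Theorem~13.2]{Kr}. The passage to
$CH^3(X)$ needs isolated singularities \cite[Corollary~13.3]{Kr}. His results
in higher dimension also need a smooth exceptional divisor and further
vanishing \cite[Section~14]{Kr}.

The relation of $CH^d(X)$ with relative $K$-theory, motivic cohomology and
Suslin homology has since been studied in \cite{Morrow}, \cite{KP} and
\cite{BK}. Yin and Zhu \cite{YZ} reduced Bloch's conjecture for open surfaces
to the projective case, and a proof of $GBC(2)$ has been released in
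\cite{OAI}. Two consequences of $GBC(2)$ for threefolds with rational
singularities are closest to our results. Burke, Popa and Shen \cite{BPS}
prove that $H^5_{cdh}(X,\Q(2))=0$ if the singularities are isolated. Burke
\cite{Burke} compares Fulton's Chow group $CH_0(X)$ with $CH_0(\wt X)$.

Beyond dimension three, the relevant statement about smooth varieties is the
following relative form of Bloch's conjecture.

\begin{conj}{$({\bf RBC})$}\label{conj:RBC}
Let $\Gamma$ be a correspondence from $W$ to $Y$, where $W$ and $Y$ are smooth
and projective. If $\Gamma^*:H^0(Y,\Omega^p_Y)\to H^0(W,\Omega^p_W)$ is
injective for all $p\ge0$, then $\Gamma_*:CH_0(W)_\Q\to CH_0(Y)_\Q$ is
surjective.
\end{conj}

We write $RBC(Y)$ for this statement with fixed target $Y$, and $RBC(n)$ for
all $Y$ of dimension at most $n$. It belongs to the usual circle of
conjectures on correspondences ({\sl cf.} \cite[Chapter~11]{Voisin} and
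Remark~\ref{remk:nil}). It holds whenever $T(Y)=0$, since its hypothesis makes
$\Gamma$ surjective on $H_0$ and on albanese varieties.

Our results are as follows. In Section~\ref{sec:crit} we replace Krishna's
sufficient condition by an exact one, with no conjecture and no restriction on
the singularities (Theorem~\ref{thm:crit}). For normal $X$ it says that
\[
F^dKH^M_0(X)\cong CH^d(\wt X)\iff H^d_{cdh}(X,\sK^M_{d-1})_\Q=0 ,
\]
and that this can be tested on the Chow groups of the strata of the
exceptional divisor. Section~\ref{sec:K} passes from the $cdh$ group to
$CH^d(X)$. Section~\ref{sec:corr} uses the Hodge--Riemann relations to produce
the one-cycles for which the Hodge conjecture was assumed in \cite{Kr}.

Our main comparison result is Theorem~\ref{thm:main}. Assuming only
$RBC(d-1)$, it gives $T(X)\cong T(\wt X)$ for every $X$ which satisfies the
hypothesis of Conjecture~\ref{conj:S}, and for every $X$ with rational
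singularities. For normal threefolds, $GBC(2)$ is enough
(Theorem~\ref{thm:3fold}). With \cite{OAI}, no conjecture then remains in
\cite[Theorem~13.2, Corollary~13.3]{Kr}, and the singularities need not be
isolated. In Section~\ref{sec:nec} we show that $RBC$ is forced by the
comparison for rational varieties with a single singular point.

One would like to deduce Conjecture~\ref{conj:S} from $GBC$ alone. We do so
for normal threefolds, but not in general. By Corollary~\ref{cor:equiv}, the
general case amounts exactly to the implication $GBC\Rightarrow RBC$, which we
cannot prove.

\section{Background and preliminary results}\label{sec:prelim}
We work over $\C$. Throughout, $X$ is reduced and projective of pure dimension
$d\ge2$. A smooth projective variety may have components of different
dimensions, and a {\sl form} on it is a global holomorphic form.

By \cite[Theorem~2]{ESV}, $J^d_*(X)$ is an extension of a semi-abelian variety
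$J^d(X)$ by a vector group $\U$. The Lie algebras of $J^d_*(X)$ and $J^d(X)$
are $\HH^{2d-1}(X,\Omega^{<d}_X)$ and
$H^{2d-1}(X,\C)/F^d=H^d_{cdh}(X,\Omega^{d-1})$. Let $\T$ be the maximal torus
of $J^d(X)$. Then $J^d(X)/\T\to{\rm Alb}(\wt X)$ is an isogeny, and $\U=\T=0$
if $X$ is normal.

The group $CH^d(X)_{\deg0}$ is divisible, and the albanese map is bijective on
torsion \cite{BiS}. So $T(X)$ is uniquely divisible, and we lose nothing by
the following convention. {\sl Unless stated otherwise, Chow groups,
$K$-groups and groups of points of algebraic groups, including $\C^*$, are
tensored with $\Q$.}

Let $H^j(X,\Q(w))$ be the $cdh$ motivic cohomology of \cite{FV}. It vanishes
for $j>w+\dim X$. We put
\[
\sH_r=H^{2d-r}(X,\Q(d-r))=H^d_{cdh}(X,\sK^M_{d-r}) .
\]
Thus $\sH_0=F^dKH^M_0(X)$ is the Adams eigenspace $KH^{(d)}_0(X)$. It is a
quotient of $H^{2d}_c(X_{\rm reg},\Q(d))$, which is the Suslin homology
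$H^S_0(X_{\rm reg})$. The cycle map $CH^d(X)\to\sH_0$ is therefore surjective.
The degree and the Abel--Jacobi map to $J^d(X)$ factor through it
({\sl cf.} \cite[Propositions~7.1, 8.5]{Kr}, \cite{KP}). We write $T_{cdh}(X)$
for the kernel of $(\sH_0)_{\deg0}\to J^d(X)$.

\begin{lem}\label{lem:curve}
The kernel of $CH^d(X)\to\sH_0$ maps onto $\U$, and the kernel of
$\sH_0\to CH^d(\wt X)$ maps onto $\T$.
\end{lem}
\begin{proof}
Choose a smooth curve $C$, possibly disconnected, which lies in the open set
where $\wt X\to X$ is an isomorphism and which generates $J^d_*(X)$. Let
$\ov C$ be its smooth completion. By Rosenlicht's theorem \cite{Serre}, there
is a surjection $J_{\mathfrak m}\to J^d_*(X)$ from a generalized Jacobian whose
modulus has support $\ov C-C$. It maps the affine part onto the affine part,
and the unipotent part onto $\U$. The affine part of $J_{\mathfrak m}$ consists
of divisors of rational functions, and these vanish in $CH^d(\wt X)$. The
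unipotent part consists of divisors of functions equal to $1$ on $\ov C-C$,
and these vanish in Suslin homology.
\end{proof}

Below, $k\subset\C$ is a countable algebraically closed field over which the
objects at hand, including the albanese morphism, are defined. We enlarge it
when needed, and put $\sG={\rm Aut}(\C/k)$.

\begin{lem}\label{lem:Gal}
Let $G$ and $G'$ be connected commutative algebraic groups over $k$ with
$\dim G\le\dim G'$. Let $S\subset G(\C)_\Q$ be a $\sG$-stable subspace. Then
every $\sG$-equivariant linear surjection $\varphi:S\to G'(\C)_\Q$ is
injective.
\end{lem}
\begin{proof}
Nonzero multiples of a generic point are generic. So there are points
$g\in G(\C)$ and $g'\in G'(\C)$, with $g'$ generic over $k$, whose classes
satisfy $\varphi(g)=g'$. An automorphism fixing $g$ moves $g'$ by a torsion
point. Hence $g'$ has countably many conjugates over $k(g)$, so it is algebraic
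over $k(g)$. As $\dim G\le\dim G'$, the point $g$ is generic and is algebraic
over $k(g')$.

Let $z\in G(\C)$ represent an element of $\ker\varphi$. After conjugating
$(g,g')$, we can assume that $g$ is generic over $k(z)$. Then there is
$\sigma\in\sG$ with $\sigma z=z$ and $\sigma g=g+z$. The point $\sigma g'-g'$
is torsion, hence defined over $k$, so some power $\sigma^e$ fixes $g'$. The
points $g+jez$, $j\ge0$, are then conjugate over $k(g')$. They are finite in
number, so $z$ is torsion.
\end{proof}

We use covariant Chow motives $M(Y)$ with rational coefficients, with unit
${\bf 1}$ and Lefschetz motive $\LL$. We put $CH_j(M)={\rm Hom}(\LL^j,M)$, and
we use one letter for a morphism and its twists by $\LL$. A correspondence
from $W$ to $Y$ is a morphism $M(W)\to M(Y)$. The next lemma is the argument
of Bloch and Srinivas \cite{BlS}.

\begin{lem}\label{lem:BS}
Let $N=M(Y)\oplus (N'\otimes\LL)$ with $N'$ effective, and let $g:M\to N$ be a
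morphism of Chow motives which is surjective on $CH_0$. Then
${\rm id}_N=gs+ab$ for some $s:N\to M$, $b:N\to M(W)\otimes\LL$ and
$a:M(W)\otimes\LL\to N$, with $W$ smooth and projective. In particular, $gs$
is the identity on $CH_0(Y)$, and $g^*$ is injective on the forms on $Y$.
\end{lem}
\begin{proof}
Since $\C$ is a universal domain, $g$ remains surjective on $CH_0$ over the
function field of each component of $Y$. Lift the generic points and spread
out the lifts to get $s:M(Y)\to M$. Extend $s$ by zero on $N'\otimes\LL$. The
component of ${\rm id}_N-gs$ in ${\rm End}(M(Y))$ is supported on $D\times Y$
for a divisor $D$, so it factors through $M(\wt D)\otimes\LL$. The other
components factor through $N'\otimes\LL$.
\end{proof}

\section{The $cdh$ Chow group and the strata of a resolution}\label{sec:crit}
We attach to $X$ a semi-simplicial smooth projective variety $X_\bullet$ with
$\dim X_r\le d-r$, in one of two ways.

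In general, we take the one given by a cubical hyperresolution
\cite[Exp.~I]{GNPP}. If $X$ is normal, we take instead a resolution
$f:\wt X\to X$ which is an isomorphism outside a closed set $S\subset X$ of
codimension at least two, with $E=f^{-1}(S)$ a strict normal crossing divisor.
We then let $X_0=\wt X$, and let $X_r=E^{[r]}$ be the disjoint union of the
$r$-fold intersections of components of $E$. This computes the $cdh$
cohomology of the pair $(X,S)$. As $\dim S\le d-2$, it still computes $\sH_r$
and $H^d_{cdh}(X,\Omega^i)$.

Let $Y_r$ be the union of the components of $X_r$ of dimension $d-r$, so that
$Y_0=\wt X$. Put
\[
N_r=M(X_r)^\vee\otimes\LL^{d-r}=\bigoplus_Z M(Z)\otimes\LL^{d-r-\dim Z},
\]
where $Z$ runs over the components of $X_r$. Thus $CH_0(N_r)=CH_0(Y_r)$. The
alternating sums of the face maps give $\delta_r:N_{r-1}\to N_r\otimes\LL$,
with $\delta_{r+1}\delta_r=0$. We set $Q_0=CH^d(\wt X)$ and, for $r\ge1$,
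\begin{align*}
Q_r&=\coker\left(\delta_r:CH_1(N_{r-1})\to CH_0(Y_r)\right),\\
R^p_r&=\ker\left(\delta_r^*:H^{p,0}(Y_r)\to H^{p+1,1}(N_{r-1})\right).
\end{align*}
The $Q_r$ are instances of the Chow-weight homology of Bondarko and Sosnilo
\cite{BoS}. Our use of Lemma~\ref{lem:BS} along $N_\bullet$ is in the spirit
of their work.

The weight spectral sequence degenerates at $E_2$, and
$H^q(X_r,\Omega^i)=0$ for $q>d-r$. Hence $H^d_{cdh}(X,\Omega^i)$ has a
filtration with graded pieces
\[
\coker\left(H^{d-r}(X_{r-1},\Omega^i)\to H^{d-r}(X_r,\Omega^i)\right).
\]
The piece with $r=0$ is the quotient $H^d(\wt X,\Omega^i)$. For $r\ge1$ the
piece is dual to $R^{d-i-r}_r$. So $t:=\dim\T$ equals $\dim R^0_1$, and the
condition
\begin{equation}\label{eqn:cdh}
H^d_{cdh}(X,\Omega^i)\xrightarrow{\cong}H^d(\wt X,\Omega^i_{\wt X})
\quad\text{for } 0\le i\le d-2
\end{equation}
says that $R^p_r=0$ whenever $r\ge1$ and $p+r\ge2$.

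\begin{lem}\label{lem:seq}
For $r\ge0$, there is an exact sequence
$\sH_{r+1}\otimes\C^*\to\sH_r\to Q_r\to0$, whose first map is the product.
\end{lem}
\begin{proof}
The spectral sequences $E_1^{s,q}=H^q(X_s,\Q(w))$ of $X_\bullet$ are
compatible with multiplication by $\C^*$. They vanish in total degree greater
than $d+w$. In total degree $d+w$ the terms are $H^{d-s+w}(Y_s,\Q(w))$. By the
Gersten resolution, this is a quotient of
$\bigoplus_{y\in Y_s(\C)}K^M_{w-d+s}(\C)$.

Take $w=d-r$. The term is zero for $s<r$ and is $CH_0(Y_r)$ for $s=r$. For
$s>r$ it is generated by products of $\C^*$ with the corresponding term of
weight $w-1$. So the filtration on the abutment satisfies $F^r\sH_r=\sH_r$ and
$F^{r+1}\sH_r=\sH_{r+1}\cdot\C^*$. Only $d_1$ can hit $CH_0(Y_r)$, because
$E_1^{s,q}=0$ for $q>2w$. Hence $F^r\sH_r/F^{r+1}\sH_r=Q_r$.
\end{proof}

\begin{lem}\label{lem:res}
If $a\in\sH_{r+1}$ is nonzero and defined over $k$, and $u\in\C-k$, then
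$a\cdot u\ne0$.
\end{lem}
\begin{proof}
Rational motivic cohomology is continuous, and it injects under extension of
the ground field. So if $a\cdot u=0$, this holds already on $X_k\times B$ for
a dense open $B\subset{\rm Spec}\,k[u^{\pm1}]$. The residue at $u=0$ sends
$a\cdot u$ to $\pm a$.
\end{proof}

\begin{thm}\label{thm:crit}
The following are equivalent.
\begin{enumerate}
\item The map $T_{cdh}(X)\to T(\wt X)$ is an isomorphism.
\item The $\Q$-vector space $\sH_1=H^d_{cdh}(X,\sK^M_{d-1})$ has finite
dimension.
\item $Q_1$ has finite dimension, and $Q_r=0$ for $r\ge2$.
\end{enumerate}
When they hold, so does \eqref{eqn:cdh}, we have $\sH_r=0$ for $r\ge2$, and
$\sH_1=Q_1$ has dimension $t$. In particular, $\sH_1=0$ if $X$ is normal.
\end{thm}
\begin{proof}
Let $K$ be the kernel of $\sH_0\to CH^d(\wt X)$. It is a quotient of
$\sH_1\otimes\C^*$ by Lemma~\ref{lem:seq}. By Lemma~\ref{lem:curve} and the
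snake lemma, (1) says that the surjection $K\to\T=(\C^*)^t$ is injective.

$(1)\Rightarrow(2)$. Let $A\subset\sH_1$ be a subspace of finite dimension,
which we can assume defined over $k$. Fix $u\in\C-k$. For $a\in A$, each
coordinate of $a\cdot u\in(\C^*)^t$ is fixed by ${\rm Aut}(\C/k(u))$, so it
lies in $k(u)^*\otimes\Q$. It is unchanged by $u\mapsto\zeta u$ for every root
of unity $\zeta$, and it is inverted by $u\mapsto u^{-1}$. Hence it is a
rational power of $u$. This defines a linear map $A\to\Q^t$, which is
injective by Lemma~\ref{lem:res}.

$(2)\Rightarrow(3)$. Let $b\in\sH_2$. Choose $k$ so that $b$ and a basis of
$\sH_1$ are defined over it. Then $\sG$ acts trivially on $\sH_1$, so
$b\cdot u=b\cdot u^2$ for $u\in\C-k$. Lemma~\ref{lem:res} gives $b=0$, and
then $\sH_r=0$ for all $r\ge2$. Now apply Lemma~\ref{lem:seq}.

$(3)\Rightarrow(1)$. Descending induction in Lemma~\ref{lem:seq} gives
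$\sH_r=0$ for $r\ge2$, and $\sH_1=Q_1$. Let $C\to Y_1$ be a morphism from a
smooth connected projective curve. For large $k$, it is defined over $k$ and
$\sG$ acts trivially on $Q_1$. Every point of the Jacobian of $C$ is of the
form $\sigma g-g$ with $\sigma\in\sG$, as in the proof of Lemma~\ref{lem:Gal}.
So the Jacobian maps to zero in $Q_1$. It follows that
$Q_1=\coker(CH_1(N_0)\to H_0(Y_1,\Q))$. Numerical and homological equivalence
agree for divisors, so this space has dimension $\dim R^0_1=t$. By
Lemma~\ref{lem:Gal}, the surjection $\sH_1\otimes\C^*\to\T$ is injective.
Hence so is $K\to\T$.

Finally, assume (3) and apply Lemma~\ref{lem:BS} to
$\delta_r:N_{r-1}\otimes\LL^{-1}\to N_r$. For $r=1$, first add to the source
finitely many points which span $Q_1$. We get $R^p_r=0$ for $r\ge1$ and
$p+r\ge2$, which is \eqref{eqn:cdh}.
\end{proof}

\begin{remk}\label{remk:int}
Let $X$ be normal. Then the integral group $F^dKH^M_0(X)$ satisfies Roitman's
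theorem \cite[Theorems~1.4, 1.5]{KP}. So (1) is equivalent to
$F^dKH^M_0(X)\cong CH^d(\wt X)$ with integral coefficients. Also, $\sH_1$ is
the cokernel of
$H^{d-1}(\wt X,\sK^M_{d-1})\to H^{d-1}_{cdh}(E,\sK^M_{d-1})$. The hypothesis
of \cite[Theorem~11.2]{Kr} makes this map surjective on homologically trivial
classes, so it implies (2).
\end{remk}

We obtain one half of \cite[Conjecture~8.10]{Kr}.

\begin{cor}\label{cor:Mum}
If $T_{cdh}(X)=0$, then $H^d_{cdh}(X,\Omega^i)=0$ for $i\le d-2$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:curve}, $T(\wt X)=0$. The theorem of Mumford and Roitman
gives $H^d(\wt X,\Omega^i)=0$ for $i\le d-2$, and Theorem~\ref{thm:crit} gives
\eqref{eqn:cdh}.
\end{proof}

\section{Zero-cycles in $K$-theory and $KH$-theory}\label{sec:K}
We need \cite[Theorem~5.8]{Kr} for arbitrary singularities. For $F=\Q$ or
$\C$, let $\Phi^p_F$ be the homotopy fiber of
\[
R\Gamma(X,L\Omega^{<p}_{X/F})\to R\Gamma_{cdh}(X,\Omega^{<p}_{/F}),
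\]
where $L\Omega$ is the derived de Rham complex. We use three known results.
First, the kernel of the integral cycle map $CH^d(X)\to K_0(X)$ is killed by
$(d-1)!$ \cite{Levine}. So $CH^d(X)$ embeds in $K^{(d)}_0(X)$. Second, there is
an exact sequence
\begin{equation}\label{eqn:CHW}
H^{2d-1}(\Phi^d_\Q)\to K^{(d)}_0(X)\to KH^{(d)}_0(X),
\end{equation}
natural in the $\Q$-scheme $X$ (\cite{CHW1}, \cite{CHW2}; see also
\cite[Theorem~4.10]{EM}). Third, the Hodge-completed derived de Rham
cohomology of $X$ over $\C$ is $\HH^*_{cdh}(X,\Omega^\bullet)=H^*(X,\C)$
(\cite{Bhatt}, \cite[Lemma~4.5]{EM}).

\begin{prop}\label{prop:K}
The map $H^d(X,\Omega^i_X)\to H^d_{cdh}(X,\Omega^i)$ is surjective for all
$i$. If it is bijective for $i\le d-2$, then $T(X)\cong T_{cdh}(X)$.
\end{prop}
\begin{proof}
We have $\HH^j_{cdh}(X,\Omega^{<p})=H^j(X,\C)/F^p$. By the third result above,
$\HH^j(X,L\Omega^{<p}_{X/\C})$ maps onto this group for all $j$. The top
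cohomology sheaf of $L\Omega^{<p}_{X/\C}$ is
$\Omega^{p-1}_X/d\Omega^{p-2}_X$, in degree $p-1$. We thus get exact sequences
\begin{equation}\label{eqn:top}
0\to H^{d+p-1}(\Phi^p_\C)\to
\frac{H^d(X,\Omega^{p-1}_X)}{dH^d(X,\Omega^{p-2}_X)}\to
H^d_{cdh}(X,\Omega^{p-1})\to0 .
\end{equation}
This proves the first assertion. Under the hypothesis of the second, it gives
$H^{d+p-1}(\Phi^p_\C)=0$ for $p<d$.

The Gauss--Manin filtration on $\Phi^d_\Q$ has graded pieces
$\Omega^a_{\C/\Q}\otimes_\C\Phi^{d-a}_\C[-a]$ for $0\le a<d$. Those with $a>0$
have no cohomology in degree $2d-1$. So $H^{2d-1}(\Phi^d_\Q)$ embeds
$\sG$-equivariantly in $G:=H^{2d-1}(\Phi^d_\C)$. By \eqref{eqn:top}, $G$ is a
vector group over $k$ of the same dimension as $\U$.

Let $N$ be the kernel of $CH^d(X)\to\sH_0$, and let $S\subset G$ be its inverse
image in $H^{2d-1}(\Phi^d_\Q)$. The maps $S\to N\to\U$ are equivariant. They
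are surjective by \eqref{eqn:CHW} and Lemma~\ref{lem:curve}.
Lemma~\ref{lem:Gal} gives $N\cong\U$, and we conclude by the snake lemma.
\end{proof}

In particular, the condition
\begin{equation}\label{eqn:Zar}
H^d(X,\Omega^i_X)\xrightarrow{\cong}H^d(\wt X,\Omega^i_{\wt X})
\quad\text{for } 0\le i\le d-2
\end{equation}
implies both \eqref{eqn:cdh} and $T(X)\cong T_{cdh}(X)$. It holds under the
hypothesis of Conjecture~\ref{conj:S}, since the maps are always surjective.

It also holds if $X$ has rational singularities. Indeed, for normal $X$ the
dual of $H^d(X,\Omega^i_X)$ is
${\rm Hom}(\Omega^i_X,\omega_X)=H^0(X_{\rm reg},\Omega^{d-i})$. For rational
singularities, Kebekus and Schnell \cite{KeS} prove that all holomorphic forms
on $X_{\rm reg}$ extend to $\wt X$.

\section{Correspondences and families of one-cycles}\label{sec:corr}
Let $V$ be smooth and projective of pure dimension $v$. We say that $L_p(V)$
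holds if some algebraic cycle induces a map $\Lambda:H^{2v-p}(V)\to H^p(V)$
which is injective on $H^{v,v-p}(V)$. This is always true for $p\le1$
\cite[Appendix to \S2]{Kleiman}, and it is trivially true if $H^{p,0}(V)=0$.
It is true for all $p$ if $V$ satisfies the Lefschetz standard conjecture.

\begin{lem}\label{lem:HR}
Let $\phi:M(V)\to M(Y)\otimes\LL$, with $Y$ of pure dimension $m$, and assume
$L_m(V)$. Then there is $\psi:M(W)\otimes\LL\to M(V)$ such that $\psi^*$ is
injective on $\phi^*H^{m,0}(Y)\subset H^{m+1,1}(V)$.
\end{lem}
\begin{proof}
We can assume $v>m$. The possible maps $\psi^*$ are the algebraic maps
$H^*(V)\to H^{*-2}(W)$. Let $h$ be an ample class on $V$, and put
$\psi_1^*=\Lambda\circ h^{v-m-1}$. This suffices if $v=m+1$. Otherwise, put
$\psi_2^*=\phi_*\circ h^{v-m-2}$, where $\phi_*$ is the transpose of $\phi^*$,
and take $W=V\amalg Y$.

Suppose that both maps kill $\beta=\phi^*\alpha$. The first shows that $\beta$
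is primitive. The second gives
\[
\int_Vh^{v-m-2}\beta\wedge\ov\beta=\int_Y\psi_2^*\beta\wedge\ov\alpha=0 .
\]
The Hodge--Riemann relations imply $\beta=0$.
\end{proof}

A quotient of $CH_0(Y)$ is {\sl supported in dimension $m$} if it is generated
by the points of a closed subset of dimension at most $m$. Consider the
following statement.

\smallskip
$RBC^{top}(n)$: {\sl if $Y$ has pure dimension $n$ and $\Gamma:M(W)\to M(Y)$
is such that $\Gamma^*$ is injective on $H^{n,0}(Y)$, then $\coker(\Gamma_*)$
is supported in dimension $n-1$.}
\smallskip

It follows from $RBC(n)$ on adding a hyperplane section of $Y$ to $W$. In
particular, it holds for $n\le1$.

\begin{prop}\label{prop:onto}
Let $\phi:M(V)\to M(Y)\otimes\LL$ and $\Gamma:M(W)\to M(Y)$ be such that no
nonzero form on $Y$ is killed by both $\phi^*$ and $\Gamma^*$. Suppose that
$\coker(\Gamma_*)$ is supported in dimension $m$, and that $L_p(V)$ and
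$RBC^{top}(p)$ hold for $p\le m$. Then
\[
CH_0(Y)=\phi_*CH_1(V)+\Gamma_*CH_0(W).
\]
\end{prop}
\begin{proof}
Let $I$ be the right hand side. We use induction on $m$, the case $m=-1$ being
trivial. Choose $\iota:Y'\to Y$, with $Y'$ smooth and projective of pure
dimension $m$, such that $(\Gamma,\iota)$ is surjective on $CH_0$.
Lemma~\ref{lem:BS} gives $s:M(Y)\to M(W)$ and $\tau:M(Y)\to M(Y')$ with
$\Gamma s+\iota\tau=1$ on $CH_0(Y)$. Put
\[
\phi'=\tau\phi,\qquad
\Gamma'=(\tau\Gamma,\,1-\tau\iota):M(W\amalg Y')\to M(Y').
\]
As maps to $CH_0(Y)$, we have $\iota\tau\phi=\phi-\Gamma s\phi$,
$\iota\tau\Gamma=\Gamma-\Gamma s\Gamma$ and
$\iota(1-\tau\iota)=\Gamma s\iota$. So $\iota_*$ carries the images of
$\phi'_*$ and $\Gamma'_*$ into $I$. It is thus enough to show that these images
span $CH_0(Y')$.

Let $\beta$ be a form on $Y'$ killed by $\phi'^*$ and $\Gamma'^*$. Then
$\tau^*\beta=0$ by hypothesis, and so $\beta=\iota^*\tau^*\beta=0$. Choose
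$\psi$ for $\phi'$ as in Lemma~\ref{lem:HR}, and put
$\Gamma''=(\Gamma',\phi'\psi)$. Then $\Gamma''^*$ is injective on
$H^{m,0}(Y')$, so $\coker(\Gamma''_*)$ is supported in dimension $m-1$. By
induction, the images of $\phi'_*$ and $\Gamma''_*$ span $CH_0(Y')$. The image
of $(\phi'\psi)_*$ lies in that of $\phi'_*$, so we are done.
\end{proof}

\begin{remk}\label{remk:nil}
Taking $V=\emptyset$, we see that $RBC(n)$ is equivalent to $RBC^{top}(p)$ for
all $p\le n$. In turn, $RBC^{top}(n)$ follows from a familiar form of Bloch's
conjecture: a self-correspondence of an $n$-fold $Y$ which kills $H^{n,0}(Y)$
has a power which maps $CH_0(Y)$ into the cycles supported on some divisor. To
see this, cut $W$ down to dimension $n$. Then $\Gamma\Gamma^t$ is invertible on
$H^{n,0}(Y)$. So $P(\Gamma\Gamma^t)$ kills this space for some $P\in\Q[x]$ with
$P(0)=1$, and every power of $P(\Gamma\Gamma^t)$ has the form $1-\Gamma s$.
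\end{remk}

\section{Comparison theorems in arbitrary dimension}\label{sec:main}
We first show how to pass from $Q_1$ to the deeper strata.

\begin{lem}\label{lem:deep}
Assume \eqref{eqn:cdh}, and assume $RBC(Y_r)$ for all $r\ge2$. If $Q_1$ has
finite dimension, then $T_{cdh}(X)\cong T(\wt X)$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:crit}, it is enough to show for $r\ge1$ that
$\dim Q_r<\infty$ implies $Q_{r+1}=0$. Choose $\epsilon:{\bf 1}^c\to N_r$ such
that $(\delta_r,\epsilon)$ is surjective on $CH_0$. We have
$\delta_{r+1}\delta_r=0$. Also $\delta_{r+1}\epsilon=0$, because
${\rm Hom}({\bf 1},N_{r+1}\otimes\LL)=0$. So Lemma~\ref{lem:BS} gives
$\delta_{r+1}=\delta_{r+1}ab$ with $a:M(W)\otimes\LL\to N_r$.

The morphism $\delta_{r+1}a$ defines a correspondence $\Gamma$ from $W$ to
$Y_{r+1}$. As $R^p_{r+1}=0$ for all $p$, the map $\Gamma^*$ is injective on
forms. Hence $\Gamma_*$ is surjective. It factors through
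$\delta_{r+1}:CH_1(N_r)\to CH_0(Y_{r+1})$, so $Q_{r+1}=0$.
\end{proof}

The next result assumes nothing about cycles on $\wt X$. It removes the Hodge
conjecture from \cite[Corollary~14.3]{Kr}, whose other hypotheses imply that
$E$ is smooth with $T(E)=0$.

\begin{thm}\label{thm:strata}
Let $X$ be normal, and suppose that $T(E^{[r]})=0$ for all $r\ge1$. Then
$F^dKH^M_0(X)\cong CH^d(\wt X)$ if and only if \eqref{eqn:cdh} holds. If
\eqref{eqn:Zar} holds, then $CH^d(X)\cong CH^d(\wt X)$. Both statements hold
with integral coefficients.
\end{thm}
\begin{proof}
Assume \eqref{eqn:cdh}. Apply Proposition~\ref{prop:onto} with $V=\wt X$,
$Y=E^{[1]}$ and $\phi=\delta_1$, and with $W$ consisting of one point on each
component of $Y$. Since $CH_0(Y)$ is supported on a curve, we can take $m=1$,
and then no conjecture is needed. So $Q_1$ has finite dimension, and
Lemma~\ref{lem:deep} applies. The remaining assertions follow from
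Theorem~\ref{thm:crit}, Remark~\ref{remk:int} and Proposition~\ref{prop:K}.
\end{proof}

For rational singularities, we find the required one-cycles in the fibers of
the resolution.

\begin{lem}\label{lem:rat}
Let $X'$ be projective of dimension $n+1\ge2$ with rational singularities, and
let $z\in X'$. Let $g:V\to X'$ be a resolution with
$\mathfrak m_z\sO_V=\sO_V(-\sum a_jF_j)$, where $a_j>0$ and $F=\sum F_j$ has
strict normal crossings. Assume $RBC(F^{[1]})$. Then the composite
$CH_1(F^{[1]})\to CH_1(V)\to CH_0(F^{[1]})$ is surjective.
\end{lem}
\begin{proof}
Let $\phi:M(F^{[1]})\to M(V)\to M(F^{[1]})\otimes\LL$ be the corresponding
morphism. Call a form $(\alpha_j)$ on $F^{[1]}$ {\sl matching} if
$\alpha_j=\alpha_l$ on $F_j\cap F_l$ for all $j,l$. The surjection
$H^p(F,\C)\to H^p(F,\sO_F)$ factors through the analytic stalk of
$R^pg_*\sO_V$ at $z$. So $H^p(F,\sO_F)=0$ for $p>0$, and by Hodge symmetry there
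is no nonzero matching $p$-form ({\sl cf.} \cite[Lemma~1.2]{Namikawa}).

We claim that $\phi^*$ is injective on forms. The argument is modeled on
Zariski's lemma for fibered surfaces. Suppose that $\phi^*$ kills the $p$-form
$(a_j\alpha_j)$. If $p=n$, this form is matching and hence zero. So let $p<n$,
and let $h$ be ample on $V$. For a $p$-form $\gamma$ on a smooth
$(n-1)$-dimensional subvariety $G\subset V$, put
\[
\|\gamma\|^2_G=(\sqrt{-1})^{p^2}\int_G\gamma\wedge\ov\gamma\wedge h^{n-1-p}.
\]
This is positive definite. The line bundle $\mathfrak m_z\sO_V$ is globally
generated on $F_j$. Let $A_j\subset F_j$ be the zero locus of a general section.
Some $A_j$ is nonempty, since $F$ maps onto the projectivized tangent cone at
$z$, which has dimension $n\ge1$.

Let $\beta\in H^{p+1,1}(V)$ be the Gysin image of $(a_j\alpha_j)$. It restricts
to zero on each $F_j$. Using $a_jF_j=-A_j-\sum_{l\ne j}a_lF_l$ on $F_j$, we get
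\begin{align*}
0&=-(\sqrt{-1})^{p^2}\int_V\beta\wedge\ov\beta\wedge h^{n-1-p}\\
&=\sum_ja_j\|\alpha_j\|^2_{A_j}
+\sum_{j<l}a_ja_l\|\alpha_j-\alpha_l\|^2_{F_j\cap F_l}.
\end{align*}
So $(\alpha_j)$ is matching, and it is zero if $p>0$. If $p=0$, it is constant
because $F$ is connected, and the first sum shows that it is zero. This proves
the claim.

Let $\partial:M(F^{[2]})\oplus{\bf 1}\to M(F^{[1]})$ be given by the difference
of the two face maps and by one point. Then $\partial^*$ is injective on forms,
so $\partial$ is surjective on $CH_0$ by $RBC(F^{[1]})$. Since
$\phi\partial=0$, Lemma~\ref{lem:BS} gives $\phi=\phi ab$. By the claim,
$(\phi a)^*$ is injective on forms. A second use of $RBC(F^{[1]})$ shows that
the correspondence $\phi a$ is surjective on $CH_0$, and the lemma follows.
\end{proof}

We come to our main comparison theorem.

\begin{thm}\label{thm:main}
Let $X$ be a reduced projective variety of pure dimension $d\ge2$, and assume
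$RBC(d-1)$. Then $T_{cdh}(X)\cong T(\wt X)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $H^d_{cdh}(X,\Omega^i)=0$ for $i\le d-2$.
\item[(b)] $X$ has rational singularities.
\item[(c)] \eqref{eqn:cdh} holds, and $\wt X$ satisfies the Lefschetz standard
conjecture.
\end{enumerate}
Moreover, $T(X)\cong T(\wt X)$ in case {\rm (b)}, and also in cases {\rm (a)}
and {\rm (c)} if their hypotheses hold for Zariski cohomology. For normal $X$,
one then has $CH^d(X)\cong CH^d(\wt X)$ with integral coefficients.
\end{thm}
\begin{proof}
By Section~\ref{sec:K}, \eqref{eqn:cdh} holds in all cases, and the assertions
about $T(X)$ follow from those about $T_{cdh}(X)$. By Lemma~\ref{lem:deep}, we
only have to show that $Q_1$ has finite dimension.

In cases (a) and (c), $L_p(\wt X)$ holds for all $p$. In case (a) this is
because $H^{p,0}(\wt X)=0$ for $p\ge2$. Let $W_0$ be the union of the
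components of $X_0$ of dimension $d-1$. The components of $\delta_1$ give
$\phi:M(\wt X)\to M(Y_1)\otimes\LL$ and $\Gamma:M(W_0)\to M(Y_1)$. Since
$R^p_1=0$ for $p\ge1$, no nonzero form of positive degree is killed by both.
Add to $W_0$ one point on each component of $Y_1$, and apply
Proposition~\ref{prop:onto} with $m=d-1$. It shows that these points span
$Q_1$.

In case (b), call $f(E_j)$ the {\sl center} of the component $E_j$ of $E$. We
can assume that the ideal of every center becomes invertible on $\wt X$. To
achieve this, principalize the centers in order of decreasing dimension. Each
step creates new centers only of smaller dimension.

We show by descending induction on the dimension of $Z=f(E_j)$ that $CH_0(E_j)$
maps to zero in $Q_1$. This group is generated by the points $y$ lying over any
given dense open subset of $Z$. So we can assume that $z=f(y)$ lies on the
intersection $X'$ of $X$ with $\dim Z$ general hyperplanes, and that every
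center through $z$ contains $Z$. Then $X'$ has rational singularities, and
$V=f^{-1}(X')$ is a resolution which is transversal to the strata of $E$. The
components of $F=f^{-1}(z)$ are the components of the fibers over $z$ of those
$E_l$ which have center $Z$.

By Lemma~\ref{lem:rat}, there is a one-cycle on $F$ whose intersection with
$E_j$ is $y$, and whose intersection with every other $E_l$ of center $Z$ is
zero. Any further component of $E$ which meets $F$ has a larger center, so its
zero-cycles vanish in $Q_1$ by induction. Hence $y=0$ in $Q_1$.
\end{proof}

\section{Zero-cycles on normal threefolds}\label{sec:3fold}
Recall that $GBC(2)$ says that $T(Y)=0$ for every smooth projective complex
surface with $p_g(Y)=0$. This is the main theorem of the preprint \cite{OAI}.
We use it in this section only. Without it, the results below hold under the
hypothesis $GBC(2)$, which is also made in \cite{Kr}.

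\begin{thm}\label{thm:3fold}
Let $X$ be a normal projective threefold. The following hold with integral
coefficients.
\begin{enumerate}
\item If $H^3_{cdh}(X,\Omega^i)=0$ for $i\le1$, then
$F^3KH^M_0(X)\cong CH^3(\wt X)$.
\item If $H^3(X,\Omega^i_X)=0$ for $i\le1$, or if $X$ has rational
singularities, then $CH^3(X)\cong CH^3(\wt X)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:strata} and $GBC(2)$, it suffices to show that $p_g(E_j)=0$
for every component $E_j$ of $E$. Under either vanishing hypothesis, we have
$R^2_1=0$ and $H^3(\wt X,\Omega^1)=0$. So $H^{2,0}(E_j)$ embeds in
$H^{3,1}(\wt X)=0$.

Now let $X$ have rational singularities. If $f(E_j)$ is a point, then
$H^2(E_j,\sO)$ is a quotient of $R^2f_*\sO_{\wt X}=0$. If $f(E_j)$ is a curve,
then over its generic point $R^1f_*\sO_{E_j}$ is a quotient of
$R^1f_*\sO_{\wt X}=0$. So $E_j$ is ruled.
\end{proof}

\begin{cor}\label{cor:3fold}
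Let $X$ be a normal projective threefold.
\begin{enumerate}
\item If Conjecture~\ref{conj:S} holds for $\wt X$, then it holds for $X$.
\item Conjecture~\ref{conj:S} holds if $X$ is uniruled.
\item If $X$ has rational singularities, then $H^5_{cdh}(X,\Q(2))=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate. In (2), the base $B$ of the maximal rationally connected
fibration of $\wt X$ has dimension at most two, and it has no two-forms. So
$T(\wt X)=T(B)=0$. Part (3) follows from Theorems~\ref{thm:3fold} and
\ref{thm:crit} and Proposition~\ref{prop:K}.
\end{proof}

Since $GBC(3)$ contains $GBC(2)$, it implies Conjecture~\ref{conj:S} for all
normal threefolds independently of \cite{OAI}.

\section{Necessity of the relative Bloch conjecture}\label{sec:nec}
We now encode a correspondence in the exceptional divisor of one singular
point. The construction is inspired by Koll\'ar's construction of singularities
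with prescribed exceptional divisor \cite{Ko1}.

Fix $n\ge1$. For a smooth $n$-fold $B$, let $\omega(B)$ be the space of
$n$-forms on a smooth projective model. Fix $\Gamma$ as in $RBC^{top}(n)$.

\begin{lem}\label{lem:three}
There are smooth quasi-projective $n$-folds $\Theta,B_1,B_2,B_3$ and \'etale
maps $\pi_i:\Theta\to B_i$ with the following properties.
\begin{enumerate}
\item $\omega(\Theta)=\sum_i\pi_i^*\omega(B_i)$.
\item If $\bigoplus_iCH_0(B_i)$ maps onto $CH_0$ of a dense open subset of
$\Theta$, then $\coker(\Gamma_*)$ is supported in dimension $n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
By taking linear sections and discarding small components, we can assume that
$W$ has pure dimension $n$. We can discard the components of $\Gamma$ which fail
to dominate a component of $W$ or of $Y$. The map
$\Gamma_*:\omega(W)\to\omega(Y)$ is adjoint to $\Gamma^*$, so it is surjective.

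Choose a small dense affine open $Y^\circ\subset Y$ and a finite \'etale cover
$q:Z\to Y^\circ$, Galois over each component, which dominates every component of
$\Gamma$ over $Y^\circ$. After scaling $\Gamma$, we have
$\Gamma_*=q_*\sum\pm p^*$ over $Y^\circ$. Here the sum runs over a finite list,
with repetitions, of \'etale maps $p$ from components of $Z$ to $W$. Let $\Psi$
stand for either $CH_0$ or $\omega$. The formula is valid for both.

For each component $Z'$ of $Z$ and each $g$ in its Galois group, add to $W$ a
new copy of $Z'$. Add to the list the maps ${\rm id}$ and $g$ from $Z'$ to this
copy, with signs $+$ and $-$. The kernel of $q_*$ is the sum of the images of
the $1-g^*$. So $q_*$ now identifies the cokernel of $\sum\pm p^*$ in $\Psi(Z)$
with that of $\Gamma_*$ in $\Psi(Y^\circ)$.

Next, add to $W$ a copy of $\A^n$, and call the result $B_3$. As
$\Psi(\A^n)=0$, we can pad the list with \'etale maps to $\A^n$. We do this so
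that the maps from each $Z'$ are $p_1,\dots,p_{2e}$, where $p_j$ has sign
$(-1)^j$.

Put $\Theta=Z\times\Z/2e$, and let $\pi_3$ be $p_j$ on the $j$th copy of $Z'$.
Let $\pi_1$ identify the copies $2l-1$ and $2l$ of $Z$ for each $l$, and let
$\pi_2$ identify the copies $2l$ and $2l+1$. The alternating sum
$\Psi(\Theta)\to\Psi(Z)$ is surjective, with kernel
${\rm im}\,\pi_1^*+{\rm im}\,\pi_2^*$. It carries $\pi_3^*$ to $\sum\pm p^*$.
This gives (1), and after shrinking $Y^\circ$ it gives (2).
\end{proof}

By the primitive element theorem, after shrinking $\Theta$ we can lift each
$\pi_i$ to a closed immersion of $\Theta$ into an affine open subset
$D_i\subset B_i\times\A^1$. We keep only the components of $D_i$ which meet
$\Theta$.

\begin{lem}\label{lem:pair}
There is a smooth projective rational variety $P$ of dimension $n+3$ with a
strict normal crossing divisor $\Delta=\Delta_1+\Delta_2+\Delta_3$ such that the
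$\Delta_i$ are rational and the following hold.
\begin{enumerate}
\item For $\{i,j,l\}=\{1,2,3\}$, the inclusion
$\Delta^{[3]}\subset\Delta_j\cap\Delta_l$ agrees with $\Theta\subset D_i$ on
dense open sets containing all generic points of $\Delta^{[3]}$ and $\Theta$.
\item $H^0(P,K_P+\Delta)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ consist of one point on each component of $\Theta$. We use the
following fact. Suppose that an affine variety has dimension less than $m$, and
that its tangent spaces at the points of a finite set have dimension at most
$m$. Then a general linear projection to $\A^m$ is a closed immersion over a
neighborhood of the image of that set.

Glue $D_1,D_2,D_3$ along $\Theta$. The result has dimension $n+1$, and its
tangent spaces at $\Sigma$ have dimension $n+3$. So we can embed it in
$\A^{n+3}$ near $\Sigma$. In the same way, a general projection
$\A^{n+3}\to\A^{n+2}$ embeds $D_j\cup D_l$ near $\Sigma$. Thus $D_j\cup D_l$
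lies on the graph $\Delta_i$ of a rational function on $\A^{n+2}$ which is
regular at the image of $\Sigma$. At a point of $\Sigma$, the tangent space of
$\Delta_i$ is the sum of those of $D_j$ and $D_l$. So near $\Sigma$ the
$\Delta_i$ cross normally, with $\Delta_j\cap\Delta_l=D_i$.

Take a log resolution of the closures of the $\Delta_i$ in $\PP^{n+3}$ which is
an isomorphism near $\Sigma$ \cite[Theorem~10.45]{Ko2}. Blow up the triple
strata which miss $\Sigma$, and then the double strata which miss $\Sigma$. At
each step, replace the $\Delta_i$ by their strict transforms. This gives (1).

For (2), the triple residue of a section is an $n$-form on $\Delta^{[3]}$ whose
Gysin image in $\Delta^{[2]}$ is zero. It is therefore orthogonal to every
$\pi_i^*\omega(B_i)$, and it vanishes by Lemma~\ref{lem:three}(1). The double
residues, the simple residues and the section itself then vanish in turn,
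because each is a holomorphic top form on a uniruled variety.
\end{proof}

\begin{thm}\label{thm:nec}
Let $d=n+3$. Suppose that $T(X)\cong T(\wt X)$ for every normal rational
projective variety $X$ of dimension $d$ which is smooth outside one point and
has $H^d(X,\Omega^i_X)=0$ for $i<d$.Then $RBC^{top}(n)$ holds.
\end{thm}
\begin{proof}
Let $(P,\Delta)$ be as above. Choose $A$ such that $A$, $A+\Delta$ and
$A-K_P-\Delta$ are very ample, and choose a general $H\in|A+\Delta|$. For
$i=1,2,3$ in turn, blow up the intersection of the strict transforms of $H$ and
$\Delta_i$. Let $\pi:\wt X\to P$ be the result, and let $H'$ and $E$ be the
strict transforms of $H$ and $\Delta$. Then $E$ is a connected strict normal
crossing divisor which still satisfies Lemma~\ref{lem:pair}(1), and
\[
H'\cap E=\emptyset,\qquad H'\sim\pi^*A+E,\qquad
K_{\wt X}+E=\pi^*(K_P+\Delta).
\]
So $|H'|$ has no base points. Every curve contracted by $\pi$ is the strict
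transform of a fiber of one of the three blow-ups, so it meets $E$. Hence the
curves of degree zero for $H'$ are exactly those in $E$. The Stein factorization
$f:\wt X\to X$ of the map defined by $|H'|$ therefore contracts $E$ to a point
$x$ and is an isomorphism elsewhere.

For $j\ge1$, the restriction of $K_{\wt X}+(j+1)E$ to $E$ is the pull-back of
$K_P+\Delta-jA$, so it has no sections. It follows that
\[
H^0(X-x,\Omega^d)=H^0(\wt X,K_{\wt X}+E)=H^0(P,K_P+\Delta)=0 .
\]
At an isolated normal singularity of dimension $d$, a holomorphic $p$-form on the
smooth locus extends to a resolution if $p\le d-2$, and also if $p=d-1$ and the
form is closed \cite[Theorem~1.3, Corollary~1.4]{vSS}. Every $(d-1)$-form on
$X-x$ is closed, by the above vanishing. As $\wt X$ is rational, $X-x$ has no
forms of positive degree. By duality, $H^d(X,\Omega^i_X)=0$ for $i<d$.

Our hypothesis, Proposition~\ref{prop:K} and Theorem~\ref{thm:crit} now give
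$Q_3=0$. That is, $CH_1(E^{[2]})$ maps onto $CH_0(E^{[3]})$. Restrict this to the
open sets of Lemma~\ref{lem:pair}(1). The group
$CH_0(B_i)=CH_1(B_i\times\A^1)$ maps onto $CH_1$ of every open subset of $D_i$.
So the hypothesis of Lemma~\ref{lem:three}(2) is satisfied.
\end{proof}

\begin{cor}\label{cor:equiv}
The following statements, each taken in all dimensions, are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj:RBC}.
\item $T_{cdh}(X)=0$ if and only if $H^d_{cdh}(X,\Omega^i)=0$ for $i\le d-2$.
\item Conjecture~\ref{conj:S}.
\item Conjecture~\ref{conj:S} for normal rational varieties with at most one
singular point.
\end{enumerate}
Each of them implies that $CH^d(X)\cong CH^d(\wt X)$ for every projective $X$
with rational singularities.
\end{cor}
\begin{proof}
Assume (1), and let $Y$ be smooth and projective with no forms of degree at
least two. Taking for $W$ a complete intersection curve, we see that $CH_0(Y)$
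is supported on a curve. So $T(Y)=0$ by Roitman's theorem
\cite[Theorem~10.11]{Voisin}. Now (2) follows from Theorem~\ref{thm:main}(a) and
Corollary~\ref{cor:Mum}. Proposition~\ref{prop:K} gives $(2)\Rightarrow(3)$, and
$(3)\Rightarrow(4)$ is trivial. Theorem~\ref{thm:nec} and Remark~\ref{remk:nil}
give $(4)\Rightarrow(1)$. The last assertion is Theorem~\ref{thm:main}(b).
\end{proof}

\end{document}
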